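\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmL}{\mathrm{L}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-}{Theorem}
\newtheorem*{dehn-}{Dehn's lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{def-}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Alexander--Beck modules see the longitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\vspace{-2\baselineskip}

\begin{abstract}
\noindent
We give a short proof of Szymik's theorem that only the unknot has a free Alexander--Beck module. A calculation along a diagram shows that freeness makes the longitude trivial.
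\end{abstract}


\section*{Introduction}

The group~$\pi K$ of a knot~$K$ in the~$3$--sphere contains an element that decides whether~$K$ is knotted: by Dehn's lemma~\cite{Papakyriakopoulos}, only the unknot has a trivial longitude. The classical Alexander module loses this information, because the longitude lies in the second commutator subgroup. Szymik~\cite{Szymik} refined the Alexander module by applying Beck's theory of modules~\cite{Beck} to the knot quandle~$\rmQ K$ of Joyce~\cite{Joyce} and Matveev~\cite{Matveev}. In terms that are recalled in Section~\ref{sec:Beck}, his invariant is the following.

\begin{def-}
The {\em Alexander--Beck module} of~$K$ is the~$\rmQ K$--module that represents the derivations of~$\rmQ K$.
\end{def-}

The purpose of this note is to give a simpler proof of his main result, which appears below as Theorem~\ref{thm:main}.

\begin{thm-}[Szymik]
The Alexander--Beck module of a knot~$K$ is free precisely when~$K$ is the unknot.
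\end{thm-}

The proof in~\cite{Szymik}, the only one in the literature that we are aware of, passes from quandles to groups. It constructs a base change functor between the two categories of Beck modules, shows that this functor preserves free objects, and identifies the image of the Alexander--Beck module with the augmentation ideal of~$\pi K$. If the module is free, then~$\pi K$ has cohomological dimension one. The theorem of Stallings~\cite{Stallings} and Swan~\cite{Swan} then makes the group free, hence cyclic, and Dehn's lemma applies.

Of these steps, we keep only Dehn's lemma, and we use no homological algebra. Freeness lets us lift the constant derivation~$1$ along the augmentation~$\bbZ\pi K\to\bbZ$. Following the lift once around the knot multiplies its value by the longitude. But an element of augmentation~$1$ in an integral group ring is not fixed by any non-trivial group element.

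The coefficients that make this work come from Eisermann's quandle coverings~\cite{Eisermann:unknot, Eisermann:coverings}. The closest earlier argument is Taniguchi's proof~\cite{Taniguchi} that the deficiency of the knot quandle detects the unknot. Remark~\ref{rem:credit} says what we owe to both; none of their results is assumed.

Section~\ref{sec:Beck} contains the definitions and the lifting property. In Section~\ref{sec:quandle}, we write down the quandle modules to which it is applied. The theorem is proved in Section~\ref{sec:knots}.


\section{Beck modules and derivations}\label{sec:Beck}

In this section we spell out the terms in the statement of the theorem.

A {\em quandle} is a set~$X$ with an operation~$\rhd$ for which the maps~$\rmL_x\colon y\mapsto x\rhd y$ are bijective and the identities
\[
x\rhd x=x,\qquad x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z)
\]
hold. An {\em$X$--module} is an abelian group object in the category of quandles over~$X$. Explicitly, it is a morphism~$M\to X$ of quandles whose fibers~$M(x)$ are abelian groups, in such a way that all the maps
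\begin{equation}\label{eq:additive}
\rhd\colon M(x)\times M(y)\longrightarrow M(x\rhd y)
\end{equation}
are group homomorphisms. Homomorphisms of~$X$--modules are quandle morphisms over~$X$ that are additive on each fiber. A {\em derivation} into~$M$ is a quandle morphism~$X\to M$ that is a section of~$M\to X$. Let~$\Der(X;M)$ be the set of these.

\begin{definition}
The~$X$--module~$\Omega_X(X)$ is characterized by a bijection
\begin{equation}\label{eq:omega}
\Hom(\Omega_X(X),M)\cong\Der(X;M)
\end{equation}
that is natural in~$M$. An~$X$--module~$F$ is {\em free} if, for some family~$(\,x_s\,|\,s\in S\,)$ of elements of~$X$, there is a bijection
\begin{equation}\label{eq:free}
\Hom(F,M)\cong\prod_{s\in S}M(x_s)
\end{equation}
that is natural in~$M$.
\end{definition}

These are the notions used in~\cite{Szymik}. Indeed,~\eqref{eq:omega} says that~$\Omega_X(X)$ is the abelianization of the terminal quandle over~$X$, and~\eqref{eq:free} says that~$F$ has as a basis the set~$S$ over~$X$. There is no restriction on the size of~$S$.

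\begin{example}\label{ex:point}
Let~$X=\{x\}$ be a point. Every element~$m$ of an~$X$--module~$M$ satisfies~$m\rhd m=m$, so that~$\Der(X;M)=M(x)$. Thus~$\Omega_X(X)$ is free on one generator.
\end{example}

\begin{proposition}\label{prop:lift}
If~$\Omega_X(X)$ is free and~$M\to N$ is a surjective homomorphism of~$X$--modules, then every derivation into~$N$ lifts to a derivation into~$M$.
\end{proposition}

\begin{proof}
The bijections~\eqref{eq:omega} and~\eqref{eq:free} identify~$\Der(X;M)\to\Der(X;N)$ with the product of the surjections~$M(x_s)\to N(x_s)$.
\end{proof}


\section{Quandle modules from group rings}\label{sec:quandle}

We now produce the surjection along which we will lift. Throughout this section,~$X$ is a quandle,~$G$ is a group, and~$x\mapsto\bar x$ is a map~$X\to G$ with
\begin{equation}\label{eq:conj}
\overline{x\rhd y}=\bar x\,\bar y\,\bar x^{-1}.
\end{equation}

\begin{proposition}\label{prop:module}
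For every left~$\bbZ G$--module~$V$, the operation
\begin{equation}\label{eq:operation}
(x,u)\rhd(y,v)=(x\rhd y,\;\bar x\,\bar y^{-1}v)
\end{equation}
turns the projection~$X\times V\to X$ into an~$X$--module, functorially in~$V$.
\end{proposition}

\begin{proof}
The formula shows that the operation is idempotent, that left multiplications are bijective, that the maps~\eqref{eq:additive} are homomorphisms, and that~$\bbZ G$--linear maps preserve the structure. It remains to compare
\[
(x,u)\rhd\bigl((y,v)\rhd(z,w)\bigr)
\quad\text{with}\quad
\bigl((x,u)\rhd(y,v)\bigr)\rhd\bigl((x,u)\rhd(z,w)\bigr).
\]
The first coordinates agree because~$X$ is a quandle. By~\eqref{eq:conj}, the second ones are
\[
\bar x\,(\bar y\bar z\bar y^{-1})^{-1}\,\bar y\bar z^{-1}w
\quad\text{and}\quad
(\bar x\bar y\bar x^{-1})(\bar x\bar z\bar x^{-1})^{-1}\,\bar x\bar z^{-1}w,
\]
and both are equal to~$\bar x\bar y\bar z^{-2}w$.
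\end{proof}

\begin{proposition}\label{prop:nu}
If~$\Omega_X(X)$ is free, then there is a map~$\nu\colon X\to\bbZ G$ such that the coefficients of each~$\nu(y)$ add up to~$1$, and
\begin{equation}\label{eq:nu}
\nu(x\rhd y)=\bar x\,\bar y^{-1}\nu(y)
\end{equation}
for all~$x$ and~$y$ in~$X$.
\end{proposition}

\begin{proof}
Let~$G$ act trivially on~$\bbZ$. The augmentation, which adds up the coefficients, induces a surjection~$X\times\bbZ G\to X\times\bbZ$ of~$X$--modules. The section~$y\mapsto(y,1)$ is a derivation into~$X\times\bbZ$. By Proposition~\ref{prop:lift}, it lifts to a derivation~$y\mapsto(y,\nu(y))$. Equation~\eqref{eq:nu} says that this lift preserves~$\rhd$.
\end{proof}


\section{Longitudes of knots}\label{sec:knots}

We will apply Proposition~\ref{prop:nu} to the quandle and the group of a knot. The knot theory that we need is classical, see~\cite[Chp.~3]{Burde+Zieschang} for the group and the longitude, and~\cite{Joyce, Matveev} for the quandle.

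Choose a diagram of the oriented knot~$K$, and let~$y_0,y_1,\dots,y_n=y_0$ be its arcs in the order in which they are traversed. Between~$y_{i-1}$ and~$y_i$, the knot passes under an arc~$x_i$ at a crossing of sign~$e_i=\pm1$. The quandle~$\rmQ K$ has a generator~$y$ for each arc, the group~$\pi K$ has the corresponding meridian~$\bar y$ as a generator, and the defining relations are
\begin{equation}\label{eq:Wirtinger}
y_i=\rmL_{x_i}^{e_i}(y_{i-1})
\qquad\text{and}\qquad
\bar y_i=\bar x_i^{\,e_i}\,\bar y_{i-1}\,\bar x_i^{\,-e_i},
\end{equation}
respectively. (We compose loops from right to left.) Therefore,~$y\mapsto\bar y$ extends to a map~$\rmQ K\to\pi K$ that satisfies~\eqref{eq:conj}.

The {\em longitude} is the curve on the boundary of a tubular neighborhood of~$K$ that runs parallel to~$K$ and has linking number zero with it. To read off its class in~$\pi K$, one records the arcs under which the knot passes and corrects by the writhe. In other words, its class is the last of the {\em partial longitudes}
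\[
\lambda_i=\bar x_i^{\,e_i}\cdots\bar x_1^{\,e_1}\;\bar y_0^{\,-(e_1+\dots+e_i)},\qquad 0\leqslant i\leqslant n.
\]
The relations~\eqref{eq:Wirtinger} give~$\bar y_i\lambda_i=\lambda_i\bar y_0$ for all~$i$, so that
\begin{equation}\label{eq:recursion}
\lambda_0=1,\qquad
\lambda_i=\bar x_i^{\,e_i}\,\lambda_{i-1}\,\bar y_0^{\,-e_i}=\bar x_i^{\,e_i}\,\bar y_{i-1}^{\,-e_i}\,\lambda_{i-1}.
\end{equation}

From the topology of~$3$--manifolds, we use the following theorem of Papakyriakopoulos~\cite{Papakyriakopoulos}, see also~\cite[Chp.~4]{Rolfsen}.

\begin{dehn-}
A tame simple closed curve in the boundary of a~$3$--manifold that is null-homotopic in the manifold bounds a properly embedded disk.
\end{dehn-}

\begin{theorem}\label{thm:main}
For a knot~$K$, the~$\rmQ K$--module~$\Omega_{\rmQ K}(\rmQ K)$ is free precisely when~$K$ is the unknot.
\end{theorem}

\begin{proof}
A diagram without crossings shows that the quandle of the unknot is a point. Its module is free by Example~\ref{ex:point}.

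Conversely, suppose that~$\Omega_{\rmQ K}(\rmQ K)$ is free, and let~$\nu\colon\rmQ K\to\bbZ\pi K$ be as in Proposition~\ref{prop:nu}. At each crossing we have
\[
\nu(y_i)=\bar x_i^{\,e_i}\,\bar y_{i-1}^{\,-e_i}\,\nu(y_{i-1}).
\]
For~$e_i=1$, this is~\eqref{eq:nu}. For~$e_i=-1$, we have~$y_{i-1}=x_i\rhd y_i$, so that~\eqref{eq:nu} gives~$\nu(y_i)=\bar y_i\bar x_i^{-1}\nu(y_{i-1})$, and~$\bar y_i\bar x_i^{-1}=\bar x_i^{-1}\bar y_{i-1}$ by~\eqref{eq:Wirtinger}. Comparison with~\eqref{eq:recursion} yields~$\nu(y_i)=\lambda_i\,\nu(y_0)$ for all~$i$. Since~$y_n=y_0$, we arrive at
\[
\nu(y_0)=\lambda\,\nu(y_0),
\]
where~$\lambda=\lambda_n$ is the class of the longitude.

This means that the coefficients of~$\nu(y_0)$ are constant on each coset~$\langle\lambda\rangle g$ in~$\pi K$. Only finitely many of them are non-zero, and their sum is~$1$. Hence the order of~$\lambda$ is finite and divides~$1$, that is,~$\lambda=1$.

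By Dehn's lemma, the longitude bounds an embedded disk in the knot exterior. Together with an annulus between the longitude and~$K$ inside the tubular neighborhood, it forms an embedded disk with boundary~$K$. Thus~$K$ is the unknot.
\end{proof}

\begin{remark}
Freeness entered only through Proposition~\ref{prop:lift}, whose conclusion also holds when~$\Omega_X(X)$ is projective. The Alexander--Beck module of a non-trivial knot is therefore not even projective.
\end{remark}

\begin{remark}
Some input like Dehn's lemma is needed in every proof, because Theorem~\ref{thm:main} implies Papakyriakopoulos' theorem that a knot with abelian group is trivial. Indeed, if~$\pi K$ is abelian, then all the~$\bar y_i$ coincide. The permutations~$\rmL_{y_i}$ of~$\rmQ K$ satisfy the defining relations of~$\pi K$, so they coincide as well. Then~\eqref{eq:Wirtinger} and idempotence give~$y_i=y_{i-1}$ for all~$i$. Hence~$\rmQ K$ is a point, and its module is free.
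\end{remark}

\begin{remark}\label{rem:credit}
Up to conventions, the factor~$\bar x\bar y^{-1}$ in~\eqref{eq:operation} is the one with which Eisermann constructs covering quandles, and it is his observation that a lift to such a covering accumulates the partial longitudes, see~\cite{Eisermann:unknot, Eisermann:colouring} and~\cite[Sec.~5]{Eisermann:coverings}. Non-abelian cocycles and quandle modules in general are treated by Andruskiewitsch and Gra\~na~\cite{AG}, and Jackson~\cite{Jackson} relates the latter to Beck modules.

The idea of testing a knot quandle against a cocycle that acts on a group ring occurs in Taniguchi's work~\cite[Secs.~5 and~6]{Taniguchi}. For a non-trivial knot, he takes a~$\bbZ$--valued cocycle provided by Eisermann's computation~\cite{Eisermann:unknot} of the second cohomology of~$\rmQ K$. He finds that the associated twisted Alexander matrix over~$\bbZ[t^{\pm1}]$ has zeroth elementary ideal~$(t-1)$, and concludes that~$\rmQ K$ has deficiency zero. He does not discuss Alexander--Beck modules.

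What we have added is the lifting of the constant derivation in Proposition~\ref{prop:nu} and the counting of its coefficients. This involves no determinants, so it works in the non-commutative ring~$\bbZ\pi K$, where the cocycle has a closed formula. As a result, neither Eisermann's theorem nor the description of~$\rmQ K$ by cosets of the peripheral subgroup is needed.
\end{remark}

\begin{example}
The quandle of the right-handed trefoil has relations~$y_1=y_2\rhd y_0$, $y_2=y_0\rhd y_1$, and~$y_0=y_1\rhd y_2$. If~$\nu$ satisfies~\eqref{eq:nu}, then~$\nu(y_0)$ is fixed by
\[
(\bar y_1\bar y_2^{-1})(\bar y_0\bar y_1^{-1})(\bar y_2\bar y_0^{-1})=\bar y_1\bar y_0\bar y_2\,\bar y_0^{-3}=\lambda.
\]
The representation in~$\SL_2(\bbZ)$ with~$\bar y_0\mapsto\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and~$\bar y_1\mapsto\left[\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right]$ sends~$\lambda$ to~$\left[\begin{smallmatrix}-1&6\\0&-1\end{smallmatrix}\right]$, a matrix of infinite order. Hence~$\nu(y_0)=0$, and the constant derivation~$1$ has no lift.
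\end{example}


\begin{thebibliography}{99}

\bibitem{AG}
N. Andruskiewitsch, M. Gra\~na. From racks to pointed Hopf algebras. Adv. Math. 178 (2003) 177--243.

\bibitem{Beck}
J.M. Beck. Triples, algebras and cohomology. Thesis, Columbia University, 1967. Repr. Theory Appl. Categ. 2 (2003) 1--59.

\bibitem{Burde+Zieschang}
G. Burde, H. Zieschang. Knots. Second edition. Walter de Gruyter, Berlin, 2003.

\bibitem{Eisermann:unknot}
M. Eisermann. Homological characterization of the unknot. J. Pure Appl. Algebra 177 (2003) 131--157.

\bibitem{Eisermann:colouring}
M. Eisermann. Knot colouring polynomials. Pacific J. Math. 231 (2007) 305--336.

\bibitem{Eisermann:coverings}
M. Eisermann. Quandle coverings and their Galois correspondence. Fund. Math. 225 (2014) 103--167.

\bibitem{Jackson}
N. Jackson. Extensions of racks and quandles. Homology Homotopy Appl. 7 (2005) 151--167.

\bibitem{Joyce}
D. Joyce. A classifying invariant of knots, the knot quandle. J. Pure Appl. Algebra 23 (1982) 37--65.

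\bibitem{Matveev}
S.V. Matveev. Distributive groupoids in knot theory. Mat. Sb. 119 (1982) 78--88.

\bibitem{Papakyriakopoulos}
C.D. Papakyriakopoulos. On Dehn's lemma and the asphericity of knots. Ann. of Math. 66 (1957) 1--26.

\bibitem{Rolfsen}
D. Rolfsen. Knots and links. Publish or Perish, Berkeley, 1976.

\bibitem{Stallings}
J.R. Stallings. On torsion-free groups with infinitely many ends. Ann. of Math. 88 (1968) 312--334.

\bibitem{Swan}
R.G. Swan. Groups of cohomological dimension one. J. Algebra 12 (1969) 585--610.

\bibitem{Szymik}
M. Szymik. Alexander--Beck modules detect the unknot. Fund. Math. 246 (2019) 89--108. arXiv:1610.08306.

\bibitem{Taniguchi}
Y. Taniguchi. Alexander matrices of link quandles associated to quandle homomorphisms and quandle cocycle invariants. arXiv:2107.06561.

\end{thebibliography}

\end{document}
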